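\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\bG}{\bm{G}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\psd}{\mathbb{S}_+}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}
\DeclareMathOperator{\gtr}{tr}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\MMSE}{\mathsf{MMSE}}

\title{The Mutual Information of Community Detection\\ via Fractional Moments}
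\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The per-node mutual information of a degree-balanced stochastic block model with diverging degree converges to the minimum of a potential function over matrix signal-to-noise ratios. This paper gives a short, self-contained proof of that formula, which is due to Reeves, Mayya, and Volfovsky. We first replace the edges by Gaussian observations, one at a time, using the chain rule. We then compute the R\'enyi divergence of order slightly larger than one between the Gaussian model and pure noise. Both the upper and lower bounds follow from completing a square and applying Kahane's convexity inequality. No concentration estimate is needed, either for overlaps or for the free energy. The proof allows Gaussian side information and gives a rate of convergence.
\end{abstract}

\section{Introduction}

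In the stochastic block model (SBM), each node of a network carries a hidden label, and the labels of two nodes determine the probability that they are joined \cite{holland}. The mutual information between the labels $\bX$ and the graph $\bG$ measures how much of the community structure can be learned. Following the predictions of Decelle et al.~\cite{decelle}, its large-degree limit was found for two communities in \cite{dam,kxz,barbier16,lm}. Reeves, Mayya, and Volfovsky \cite[Theorem~1]{rmv} obtained the limit for degree-balanced models with any number of communities and a definite interaction matrix. Their proof combines a channel universality theorem with the formula of Lelarge and Miolane \cite{lm} for low-rank matrix estimation.

The difficult half of that formula is the lower bound on the mutual information. It has been proved by the cavity method \cite{lm}, by adaptive interpolation \cite{bm,bcm,reeves20}, and by Hamilton--Jacobi equations \cite{cmx}. Each of these methods needs control of the fluctuations of the overlap between posterior samples.

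The simplest earlier argument that we know is that of El Alaoui and Krzakala \cite{ek}, for rank one. They split the partition function according to the overlap with the truth and bound each piece by interpolation. To reassemble the pieces they use two concentration arguments, one for the noise and one for the signal, and a further interpolation deals with negative overlaps. Yang, Wee, and Fan \cite{ywf} extend this method to matrix overlaps when the prior is the Haar measure of a compact group.

\subsection{Our Contributions}

We prove \cite[Theorem~1]{rmv} under its original assumptions, without appealing to any previous limit formula. There are two simplifications.

First, we work with the moment of order $1+s$ of the likelihood ratio, and let $s\to0$ only at the end. Expectation commutes with sums, so splitting by the overlap requires no concentration inequality. The average over the signal is computed exactly, and H\"older's inequality handles overlaps that are not positive semidefinite. The only interpolation left is the few-line proof of Kahane's inequality, which serves both bounds.

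Second, channel universality is reduced to a calculation for one scalar observation. This replaces the likelihood expansion, maximal inequality, and covariance comparison of \cite[Appendix~B]{rmv}.

\subsection{Overview of Approach}

A Gaussian observation model is determined by a kernel $K(x,x')$, the inner product between the mean observations under two labelings. For matrix estimation, $K$ is a convex quadratic function of the overlap of $x$ and $x'$. It is therefore the maximum of its tangents, and only polynomially many tangents are needed. Each tangent is a sum over the nodes. Kahane's inequality \cite{kahane} shows that the moment of order $1+s$ for $K$ is at least that for any tangent with positive semidefinite slope. We show that it is also at most the largest of these, times the number of tangents.

Several ingredients come from earlier work. The upper bound on mutual information is Guerra's interpolation bound \cite{guerra,kxz} in another form. Splitting by the overlap is the idea of \cite{ek}, and the factorization of a matrix overlap through its singular value decomposition appears in \cite{ywf}. The use of subadditivity of $u\mapsto u^s$ as a union bound is familiar from Gallager \cite{gallager}, and $s=1$ is the second moment method (see, e.g., \cite{banks}). For two equal communities without side information, our moment formula reduces to Talagrand's formula for the Sherrington--Kirkpatrick model \cite[Theorem~9.4]{talagrand}. Universality was proved by Lindeberg's method in \cite{dam,kxz,lm}, and Mayya and Reeves \cite{mr} use the chain rule to exchange whole networks. Gaussian comparison for posterior inference is also the subject of the recent preprint \cite{zr}, which we do not use.

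\subsection{Notation}

The cone of $\ell\times\ell$ positive semidefinite matrices is $\psd^\ell$, with partial order $\preceq$, and $\|\cdot\|_F$ is the Frobenius norm. Inequalities between kernels are pointwise. Logarithms are natural.

\section{Definitions}

\subsection{Degree-Balanced SBM}

We follow the parameterization $(n,d,p,R)$ of \cite{rmv}. Let $p$ be a probability vector with $k$ positive entries and put $\ell=k-1$. The communities are represented by points $\mu_1,\dots,\mu_k\in\reals^\ell$ such that
\[
\sum_a p_a\mu_a=0,\qquad \sum_a p_a\mu_a\mu_a^T=I .
\]
The rows $X_1^T,\dots,X_n^T$ of the $n\times\ell$ matrix $\bX$ are i.i.d., with $X_i=\mu_a$ with probability $p_a$. For a symmetric $\ell\times\ell$ matrix $R$ and an average degree $d\in(0,n)$, set
\[
\bW=\frac{1}{\sqrt n}\bX R\bX^T,\qquad \rho=\frac dn,\qquad \sigma=\sqrt{\rho(1-\rho)} .
\]
Given $\bX$, the edge indicators of $\bG$ are independent with
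\begin{equation}\label{eq:G}
G_{ij}\sim\mathrm{Bernoulli}(\rho+\sigma W_{ij}),\qquad i<j .
\end{equation}

\subsection{Signal-Plus-Noise Problem}

Side information with matrix signal-to-noise ratio $S\in\psd^\ell$ takes the form $\bY=\bX S^{1/2}+\bN$, where $\bN$ has i.i.d.\ standard Gaussian entries and is independent of $(\bX,\bG)$. Writing $Y_1^T$ for the first row of $\bY$, we define
\[
I_X(S)=I(X_1;Y_1),\qquad M_X(S)=\ex{\cov(X_1\mid Y_1)} .
\]
The MMSE matrix is $\MMSE(\bX\mid\bG,\bY)=\frac1n\sum_i\ex{\cov(X_i\mid\bG,\bY)}$.

\section{Formulas for Mutual Information and MMSE}\label{sec:formulas}

The pair $(p,R)$ is held fixed as $n\to\infty$. The assumptions are those of \cite{rmv}.

\begin{assumption}[Diverging Average Degree]\label{as:deg}
$d\to\infty$ and $n-d\to\infty$.
\end{assumption}

\begin{assumption}[Definite Matrix]\label{as:def}
$R\succ0$ or $R\prec0$.
\end{assumption}

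The limit is described by the potential function
\[
\cF(\Delta,S)=I_X(S+\Delta)+\frac14\gtr\left((R-R^{-1}\Delta)^2\right),\qquad \Delta,S\in\psd^\ell .
\]

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:deg} and \ref{as:def},
\[
\frac1nI(\bX;\bG,\bY)=\min_{\Delta\in\psd^\ell}\cF(\Delta,S)+O\left(\sqrt{\frac{\log n}{n}}+\sqrt{\frac1d+\frac1{n-d}}\right),
\]
uniformly over bounded sets of $S\in\psd^\ell$. In particular,
\[
\lim_{n\to\infty}\frac1nI(\bX;\bG)=\min_{\Delta\in\psd^\ell}\cF(\Delta,0).
\]
\end{theorem}

The last display is \cite[Theorem~1]{rmv}. For general $S$, the upper bound is \cite[Theorem~2]{rmv}, and the matching limit in the Gaussian model is covered by \cite{reeves20}. Differentiating in $S$ gives the following consequence, whose first part is \cite[Theorem~3]{rmv}.

\begin{cor}\label{cor:mmse}
Under Assumptions~\ref{as:deg} and \ref{as:def}, for every $S\succ0$ and every minimizer $\Delta^*$ of $\cF(\cdot,0)$,
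\[
\limsup_{n\to\infty}\lambda_{\max}\left(\MMSE(\bX\mid\bG,\bY)-M_X(\Delta^*)\right)\le0 .
\]
For almost every $S\succ0$, the MMSE matrix converges to $M_X(S+\Delta_S)$, where $\Delta_S$ is any minimizer of $\cF(\cdot,S)$.
\end{cor}

Both results are deduced in Appendix~\ref{app:main} from the two theorems of the next section.

\begin{remark}
The formula cannot hold without Assumption~\ref{as:def}. If $R$ is invertible and indefinite, there is a unit vector $u$ with $u^TR^{-1}u=0$. Then $\cF(tuu^T,S)\le\log k+\frac14\gtr(R^2)-t/2$, which tends to $-\infty$. Thus definiteness should also be assumed in \cite[Theorem~2]{rmv}.
\end{remark}

\section{Main Steps in Proof}

\subsection{Equivalence between Observation Models}

The Gaussian counterpart of the graph is $\bZ=\bW+\bm\xi$. Here $\bm\xi$ is symmetric and independent of everything else, and its entries $\xi_{ij}$, $i\le j$, are independent centered Gaussians with variance $1$ for $i<j$ and variance $2$ for $i=j$. The following result is proved in Appendix~\ref{app:univ}.

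\begin{theorem}[Channel Universality]\label{thm:univ}
Let $\beta=\max_{a,b}|\mu_a^TR\mu_b|$ and $\eps=\beta\sqrt{1/d+1/(n-d)}$. If $\eps\le1/2$, then
\[
\left|I(\bX;\bG,\bY)-I(\bX;\bY,\bZ)\right|\le2\beta^2\eps n+\beta^2/4 .
\]
\end{theorem}

Changing the sign of $R$ has the same effect on the Gaussian model as changing the sign of $\bZ$. It therefore leaves $I(\bX;\bY,\bZ)$ unchanged, and it also leaves $\cF$ unchanged. From now on we take $R\succ0$.

\subsection{Comparison via R\'enyi Divergence}

Let $X$ have law $\pi$ on a finite set $\cX$. Consider an observation $v(X)+N$, where $v:\cX\to\reals^m$ and $N$ is an independent standard Gaussian vector. For $x\in\cX$ and a nonzero measure $\nu$ on $\cX$, define
\[
L_v(x)=\exp\left(\langle v(x),N\rangle-\tfrac12\|v(x)\|^2\right),\qquad L_v(\nu)=\sum_x\nu(x)L_v(x).
\]
Thus $L_v(\pi)$ is the likelihood ratio of the observation against pure noise. The law of $L_v(\nu)$ depends on $v$ only through the \emph{kernel} $K(x,x')=\langle v(x),v(x')\rangle$, and we write $L_K$ when only this law matters. The relative entropy and the R\'enyi divergences are
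\[
D_1(K)=\ex{L_K(\pi)\log L_K(\pi)},\qquad D_\alpha(K)=\frac1{\alpha-1}\log\ex{L_K(\pi)^\alpha},\quad 1<\alpha\le2 .
\]
They add over independent problems, and $0\le D_1\le D_\alpha$ by Jensen's inequality. We need three standard facts, whose proofs are included in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $\alpha\in[1,2]$ and $s\in(0,1]$.
\begin{enumerate}[(a)]
\item (Mutual information) $I(X;v(X)+N)=\frac12\ex{K(X,X)}-D_1(K)$.
\item (Change of measure) For $v,v':\cX\to\reals^m$ and the same noise vector $N$,
\[
\ex{L_{v'}(\pi)L_v(\pi)^s}=\sum_{x'}\pi(x')\,\ex{L_v\big(e^{\langle v(\cdot),v'(x')\rangle}\pi\big)^s}.
\]
\item (Kahane's inequality) If two kernels satisfy $K\le K'+c$ for a constant $c\ge0$, then
\[
D_\alpha(K)\le D_\alpha(K')+\frac{\alpha c}2
\qquad\text{and}\qquad
\ex{L_{K'}(\nu)^s}\le e^{s(1-s)c/2}\,\ex{L_K(\nu)^s}
\]
for every nonzero measure $\nu$.
\end{enumerate}
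\end{lemma}

Now let $\pi$ be the law of $\bX$, and let $K$ be the kernel of $(\bY,\bZ)$, viewed as the vector formed by $\bY$, the entries $Z_{ij}$ for $i<j$, and the entries $Z_{ii}/\sqrt2$. For any $\ell\times\ell$ matrix $M$, put $\|M\|_R=\|R^{-1/2}MR^{-1/2}\|_F$. For labelings $x,x'$, viewed as $n\times\ell$ matrices, the contribution of $\bZ$ to the kernel is $\frac1{2n}\gtr(xRx^Tx'Rx'^T)$. Hence
\begin{equation}\label{eq:K}
K(x,x')=\sum_{i=1}^nx_i^TSx_i'+\frac n2\|\Gamma(x,x')\|_R^2,\qquad \Gamma(x,x')=\frac1nR\,x^Tx'R .
\end{equation}

For $T\in\psd^\ell$, let $\psi_\alpha(T)$ be the divergence $D_\alpha$ of the single-node observation $T^{1/2}X_1+N$, and set
\begin{equation}\label{eq:Psi}
\Psi_\alpha=\sup_{\Delta\in\psd^\ell}\left\{\psi_\alpha(S+\Delta)-\frac\alpha4\|\Delta\|_R^2\right\}.
\end{equation}
The next theorem is the core of the paper. It holds for every $n$.

\begin{theorem}\label{thm:renyi}
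The kernel \eqref{eq:K} satisfies
\begin{align}
D_\alpha(K)&\ge n\Psi_\alpha, &&1\le\alpha\le2,\label{eq:lower}\\
D_\alpha(K)&\le n\Psi_\alpha+\frac{k^2\log(n+1)}{\alpha-1}, &&1<\alpha\le2.\label{eq:upper}
\end{align}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:renyi}}

For an $\ell\times\ell$ matrix $M$, not necessarily symmetric, let
\[
K_M(x,x')=\sum_{i=1}^nx_i^T(S+M)x_i',\qquad c_M=\frac n2\|M\|_R^2 .
\]
Completing the square in \eqref{eq:K} gives
\begin{equation}\label{eq:square}
K(x,x')-K_M(x,x')+c_M=\frac n2\|\Gamma(x,x')-M\|_R^2\ge0 .
\end{equation}
When $\Delta\in\psd^\ell$, the function $K_\Delta$ is the kernel of $n$ independent single-node problems, so $D_\alpha(K_\Delta)=n\psi_\alpha(S+\Delta)$.

\paragraph{Lower bound.}
By \eqref{eq:square} we have $K_\Delta\le K+c_\Delta$. Lemma~\ref{lem:gauss}(c) gives $n\psi_\alpha(S+\Delta)\le D_\alpha(K)+\alpha c_\Delta/2$ for every $\Delta\in\psd^\ell$. This is \eqref{eq:lower}.

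\paragraph{Upper bound.}
Let $s=\alpha-1$, and let $\cM$ be the set of values taken by $\Gamma$. The matrix $x^Tx'$ is determined by the $k^2$ counts $\#\{i:x_i=\mu_a,\ x_i'=\mu_b\}$, so $|\cM|\le(n+1)^{k^2}$. Since \eqref{eq:square} vanishes at $M=\Gamma(x,x')$, we have $e^K\le\sum_{M\in\cM}e^{K_M-c_M}$. Apply Lemma~\ref{lem:gauss}(b) with $v'=v$, and then the subadditivity of $u\mapsto u^s$:
\begin{equation}\label{eq:split}
\ex{L_K(\pi)^\alpha}
=\sum_{x'}\pi(x')\,\ex{L_K\big(e^{K(\cdot,x')}\pi\big)^s}
\le\sum_{M\in\cM}\underbrace{e^{-sc_M}\sum_{x'}\pi(x')\,\ex{L_K\big(e^{K_M(\cdot,x')}\pi\big)^s}}_{J_M}.
\end{equation}
It suffices to show that $J_M\le e^{sn\Psi_\alpha}$ for every $M$.

Take a singular value decomposition $R^{-1/2}MR^{-1/2}=U\Sigma V^T$, and put $A=\Sigma^{1/2}U^TR^{1/2}$ and $B=\Sigma^{1/2}V^TR^{1/2}$. Then $M=A^TB$. The matrices $\Delta=A^TA$ and $\Delta'=B^TB$ are positive semidefinite, and
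\[
c_\Delta=c_{\Delta'}=c_M=\frac n2\|\Sigma\|_F^2 .
\]
The maps $v(x)=(Ax_i,S^{1/2}x_i)_{i\le n}$ and $v'(x)=(Bx_i,S^{1/2}x_i)_{i\le n}$ have kernels $K_\Delta$ and $K_{\Delta'}$, and they satisfy $\langle v(x),v'(x')\rangle=K_M(x,x')$. Using $K_\Delta\le K+c_M$ once more, we obtain
\begin{align*}
J_M&\le e^{-sc_M+s(1-s)c_M/2}\sum_{x'}\pi(x')\,\ex{L_v\big(e^{K_M(\cdot,x')}\pi\big)^s}
&&\text{by Lemma~\ref{lem:gauss}(c)}\\
&=e^{-s\alpha c_M/2}\,\ex{L_{v'}(\pi)L_v(\pi)^s}
&&\text{by Lemma~\ref{lem:gauss}(b)}\\
&\le e^{-s\alpha c_M/2}\max\left\{\ex{L_{v'}(\pi)^\alpha},\ \ex{L_v(\pi)^\alpha}\right\}
&&\text{by H\"older, as }\tfrac1\alpha+\tfrac s\alpha=1\\
&=\max_{T\in\{\Delta,\Delta'\}}\exp\left(sn\left[\psi_\alpha(S+T)-\frac\alpha4\|T\|_R^2\right]\right)\le e^{sn\Psi_\alpha}.
\end{align*}
Substituting this into \eqref{eq:split}, taking logarithms, and dividing by $s$ proves \eqref{eq:upper}.\qed

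\section{Discussion}

In \cite{ek}, the expected logarithm of a sum over overlaps must be compared with the largest expected logarithm of a term, and this is the role of concentration. At order $1+s$ the corresponding step is the elementary inequality \eqref{eq:split}. Its cost is $O(\log n/s)$, while the cost of changing the order is $O(ns)$, and both can be made $o(n)$. The proof uses no symmetry of the prior and never identifies the typical overlap, so phase transitions and label symmetries need no separate treatment. Definiteness enters through the square in \eqref{eq:square}. Indefinite interactions have a different variational formula \cite{reeves20,cmx}, which this argument does not address.

\appendix

\section{Proofs of Results in Section~\ref{sec:formulas}}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $S$ range over a bounded set. Constants $C$ depend only on this set and on $(p,R)$. We first let $\alpha\to1$ in the single-node formula \eqref{eq:Psi}.

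Lemma~\ref{lem:gauss}(c) with $K'=0$ gives $0\le\psi_\alpha(T)\le C\|T\|_F$. The supremum in \eqref{eq:Psi} can therefore be restricted to a compact set that does not depend on $\alpha\in[1,2]$ or $S$. It is attained because $\psi_\alpha$ is continuous. For $\Delta$ in this set, the likelihood ratio $L$ of the single-node problem with $T=S+\Delta$ satisfies $|\log L|\le C(1+\|N\|)$. The function $g(s)=\log\ex{L^{1+s}}$ is nonnegative on $[0,1]$, with
\[
g(0)=0,\qquad g'(0)=\psi_1(T),\qquad g''(s)\le\ex{L^{1+s}(\log L)^2}\le C .
\]
Thus $\psi_{1+s}(T)\le\psi_1(T)+Cs$, and so $\Psi_{1+s}\le\Psi_1+Cs$. Theorem~\ref{thm:renyi} now gives
\[
n\Psi_1\le D_1(K)\le D_{1+s}(K)\le n\Psi_1+Cns+\frac{k^2\log(n+1)}s .
\]
With $s=\sqrt{(\log n)/n}$, this shows that $D_1(K)=n\Psi_1+O(\sqrt{n\log n})$.

It remains to return to mutual information. For $i\ne j$ we have $\ex{(X_i^TRX_j)^2}=\gtr(R^2)$, so $\ex{K(\bX,\bX)}=n\gtr(S)+\frac n2\gtr(R^2)+O(1)$. By Lemma~\ref{lem:gauss}(a),
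\[
\frac1nI(\bX;\bY,\bZ)=\frac12\gtr(S)+\frac14\gtr(R^2)-\Psi_1+O\left(\sqrt{\frac{\log n}n}\right).
\]
The same lemma gives $\psi_1(T)=\frac12\gtr(T)-I_X(T)$. The first three terms on the right therefore add up to
\[
\min_{\Delta\in\psd^\ell}\left\{I_X(S+\Delta)+\frac14\left(\gtr(R^2)-2\gtr(\Delta)+\|\Delta\|_R^2\right)\right\}=\min_{\Delta\in\psd^\ell}\cF(\Delta,S).
\]
Under Assumption~\ref{as:deg}, Theorem~\ref{thm:univ} applies for all large $n$ and completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:mmse}}

Let $f_n(S)=\frac1nI(\bX;\bG,\bY)$ and $f(S)=\min_\Delta\cF(\Delta,S)$. The matrix I-MMSE relation \cite{rpd} states that $f_n$ and $I_X$ are concave on $\psd^\ell$, with gradients $\frac12\MMSE(\bX\mid\bG,\bY)$ and $\frac12M_X$. These gradients are non-increasing in the order $\preceq$.

Let $t=\lambda_{\min}(S)$, let $u$ be a unit vector, and put $T=tuu^T\preceq S$. Then
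\begin{align*}
\frac t2u^T\MMSE(\bX\mid\bG,\bY)u&\le f_n(T)-f_n(0)=f(T)-f(0)+o(1)\\
&\le I_X(\Delta^*+T)-I_X(\Delta^*)+o(1)\le\frac t2u^TM_X(\Delta^*)u+o(1).
\end{align*}
The error is uniform in $u$ by Theorem~\ref{thm:main}, which proves the first claim.

As a pointwise limit of concave functions, $f$ is differentiable at almost every $S\succ0$, and $\nabla f_n(S)\to\nabla f(S)$ at each such point \cite[Theorems~24.5 and 25.5]{rock}. The function $\cF(\Delta_S,\cdot)$ lies above $f$ and touches it at $S$, so $\nabla f(S)=\frac12M_X(S+\Delta_S)$.\qed

\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}

Put $\delta=\beta/\sqrt n$. Then $|W_{ij}|\le\delta$ and $\eps=\delta/\sigma$. Since $\sigma\le1/2$, we also have $\delta\le\eps/2\le1/4$.

\begin{lemma}\label{lem:edge}
Let $W$ take finitely many values in $[-\delta,\delta]$. Given $W$, let $G$ be $\mathrm{Bernoulli}(\rho+\sigma W)$ and let $Z$ be $\mathcal N(W,1)$. Then $|I(W;G)-I(W;Z)|\le4\eps\delta^2$.
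\end{lemma}

\begin{proof}
We compare both terms with $\frac12\var(W)$. If $-h(w)$ is the entropy of $\mathrm{Bernoulli}(\rho+\sigma w)$, then $I(W;G)=\ex{h(W)}-h(\ex W)$. On $[-\delta,\delta]$,
\[
h''(w)=\frac1{(1+\sigma w/\rho)(1-\sigma w/(1-\rho))}\in\left[(1+\eps)^{-2},(1-\eps)^{-2}\right]\subset[1-6\eps,1+6\eps].
\]
Taylor's theorem gives $|I(W;G)-\frac12\var(W)|\le3\eps\delta^2$.

For the Gaussian channel, use Lemma~\ref{lem:gauss}(a) and (b) with $v(w)=w-\ex W$ and $s=1$. If $W'$ is an independent copy of $W$, then
\[
0\le\tfrac12\var(W)-I(W;Z)=D_1\le D_2=\log\ex{e^{v(W)v(W')}}\le\var(W)^2\le\eps\delta^2 .
\]
Here we used $|v(W)v(W')|\le4\delta^2\le1$ and the bound $e^u\le1+u+u^2$ for $|u|\le1$.
\end{proof}

Starting from $(\bG,\bY)$, replace $G_{ij}$ by $Z_{ij}$ for one pair $i<j$ at a time. At a given step, let $O$ denote all the other current observations. The observations are independent given $\bX$, so the chain rule gives
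\[
I(\bX;O,G_{ij})-I(\bX;O,Z_{ij})=I(W_{ij};G_{ij}\mid O)-I(W_{ij};Z_{ij}\mid O).
\]
Conditioning on $O$ changes the law of $W_{ij}$ but neither of the two channels. By Lemma~\ref{lem:edge}, the total change is at most $\binom n2\,4\eps\delta^2\le2\beta^2\eps n$ in absolute value. Finally, add the $n$ diagonal entries $Z_{ii}$. By the chain rule and Lemma~\ref{lem:gauss}(a), each increases the mutual information by at most $\delta^2/4$, for a total of $\beta^2/4$.\qed

\section{Likelihood Ratios in Gaussian Noise}\label{app:gauss}

This appendix proves Lemma~\ref{lem:gauss}. Weighting the law of $N$ by $L_{v'}(x')$ shifts $N$ by $v'(x')$, and this shift multiplies $L_v(x)$ by $e^{\langle v(x),v'(x')\rangle}$. Averaging over $x'$ gives (b). For (a), the same shift shows that
\[
I(X;v(X)+N)=\ex{L_v(X)\log\frac{L_v(X)}{L_v(\pi)}}=\frac12\ex{K(X,X)}-D_1(K).
\]

For (c), let $\phi(u)$ be one of the convex functions $u\log u$, $u^\alpha$, or $-u^s$. Let $H_0,H_1$ be independent centered Gaussian processes on $\cX$ with covariances $K$ and $K'+c$, and let $Q=K'+c-K\ge0$. Define
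\[
H_t=\sqrt{1-t}\,H_0+\sqrt t\,H_1,\qquad w_t(x)=\nu(x)e^{H_t(x)-\frac12\var H_t(x)},\qquad L_t=\sum_xw_t(x).
\]
For $0<t<1$ we have $\dot w_t(x)=w_t(x)\big(\dot H_t(x)-\frac12Q(x,x)\big)$ and $\mathbb E[\dot H_t(x)H_t(x')]=\frac12Q(x,x')$. In Gaussian integration by parts the terms containing $\phi'$ cancel, leaving
\[
\frac{\mathrm d}{\mathrm dt}\ex{\phi(L_t)}=\frac12\sum_{x,x'}Q(x,x')\,\ex{w_t(x)w_t(x')\phi''(L_t)}\ge0 .
\]
These operations are valid because all integrands grow at most exponentially in $(H_0,H_1)$.

Now $L_0$ has the law of $L_K(\nu)$, and $L_1$ has the law of $\eta L_{K'}(\nu)$, where $\eta=e^{\sqrt c\,\zeta-c/2}$ for an independent standard Gaussian $\zeta$. Hence $\ex{\phi(L_K(\nu))}\le\ex{\phi(\eta L_{K'}(\nu))}$. Both claims in (c) follow from $\ex{\eta^r}=e^{r(r-1)c/2}$ and $\ex{\eta\log\eta}=c/2$.\qed

\end{document}
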